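\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{rem}[equation]{Remark}

\title{Steklov and boundary Laplacian eigenvalues:\\ a comparison by change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:}
We give a short proof of the inequalities of Provenzano and Stubbe between the Steklov eigenvalues of a $C^2$ domain in $\mathbb R^{N+1}$ and the Laplacian eigenvalues of its boundary, with the original explicit constant. A tubular neighborhood of the boundary is stretched onto a half-cylinder, where the Dirichlet integral lies between two product integrals with exponential weights. The inequalities then follow by completing a square and applying the min-max principle. No Pohozaev identity, harmonic extension or elliptic regularity theory is used.

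\section{Introduction.}

Given a bounded domain $\Omega\subset\mathbb R^{N+1}$ with connected boundary of class $C^2$ and outward unit normal $\nu$, let $0=\sigma_0<\sigma_1\leq\sigma_2\leq\cdots$ be the eigenvalues, counted with multiplicity, of the Steklov problem
\begin{equation}\label{Steklov}
\begin{cases}
\Delta u=0, & \text{in }\Omega,\\
\frac{\partial u}{\partial\nu}=\sigma u, & \text{on }\partial\Omega
\end{cases}
\end{equation}
(see \cite{GP} for a survey). Similarly, let $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ be those of the Laplace-Beltrami problem
\begin{equation}\label{LB}
-\Delta_{\partial\Omega}\,\varphi=\lambda\varphi\quad\text{on }\partial\Omega.
\end{equation}
The sequences $\sigma_j$ and $\sqrt{\lambda_j}$ obey the same Weyl law. Provenzano and Stubbe \cite{PS} showed that their difference is bounded by an explicit geometric constant.

To define this constant, put $d_0(y):=\operatorname{dist}(y,\partial\Omega)$ and $\omega_h:=\{y\in\Omega:d_0(y)<h\}$. Let $\bar h$ be the supremum of those $h$ for which each point of $\omega_h$ has exactly one nearest point on $\partial\Omega$. It is positive for $C^2$ domains (see \cite[Sec.~14.6]{GT}). Let $\kappa_1(x),\dots,\kappa_N(x)$ be the principal curvatures at $x\in\partial\Omega$, that is, the eigenvalues of $d\nu(x)$, and set
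\begin{equation}\label{constant}
c_\Omega:=\frac{1}{2\bar h}+\frac{N\bar H_\infty}{2},\qquad
\bar H_\infty:=\max_{x\in\partial\Omega}\frac1N\sum_{i=1}^N|\kappa_i(x)|.
\end{equation}
Our purpose is to give a simpler proof of the main theorem of \cite{PS}.

\begin{theorem}[Provenzano and Stubbe]\label{main}
If $\Omega\subset\mathbb R^{N+1}$ is a bounded domain whose boundary is connected and of class $C^2$, then every $j\geq0$ satisfies
\begin{equation}\label{comparison1}
\lambda_j\leq\sigma_j^2+2c_\Omega\sigma_j,\qquad
\sigma_j\leq c_\Omega+\sqrt{c_\Omega^2+\lambda_j}\,,
\end{equation}
and consequently
\begin{equation}\label{comparison2}
\big|\sigma_j-\sqrt{\lambda_j}\big|\leq2c_\Omega.
\end{equation}
\end{theorem}

The proof in \cite{PS} compares the normal and tangential derivatives of a harmonic function on $\partial\Omega$ by means of a Pohozaev identity. Xiong \cite{Xiong} and Colbois, Girouard and Hassannezhad \cite{CGH} extended this method to Riemannian manifolds. Its shortest version known to us is that of Girouard, Karpukhin, Levitin and Polterovich \cite[Sec.~3]{GKLP}, who trace it back to H\"ormander and treat $C^{1,1}$ boundaries. Besides the identity itself, the method needs boundary regularity theory: the gradients of the Steklov eigenfunctions, and of the harmonic extensions of the eigenfunctions of \eqref{LB}, must have boundary values in $L^2(\partial\Omega)$. To reach the constant \eqref{constant} one must also estimate the Hessian of a squared distance function.

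We replace these steps by one change of variables. The inequalities \eqref{comparison1} say that $\sigma_j$ lies between the numbers $\sqrt{c_\Omega^2+\lambda_j}\mp c_\Omega$. These are the Steklov eigenvalues which separation of variables produces on the half-cylinder $\partial\Omega\times[0,\infty[$ with the weights $e^{\mp2c_\Omega s}$. We show that the same two weights bound the Dirichlet integrand of an \emph{arbitrary} function near $\partial\Omega$, once the distance to the boundary is written as $\bar h(1-e^{-s/\bar h})$. The whole argument therefore takes place in $H^1$.

Comparison with a cylinder is a familiar idea. The Steklov spectrum of a finite cylinder is computed in \cite[Lemma 6.1]{CEG}. In \cite[Sec.~2 and 3]{CGG} such computations are combined with bracketing and quasi-isometries, and Fourier expansions are used to compare energies on hypersurfaces of revolution. As noted in \cite{CGH}, quasi-isometries usually control the ratio $\sqrt{\lambda_j}/\sigma_j$ rather than the difference. Tubular coordinates and separation of variables are also standard for Robin problems (see e.g., \cite{PP}). For smooth boundaries, the recent preprint \cite[Theorem 1.7]{FPS} uses a cut-off and the half-cylinder to compare weighted Dirichlet-to-Neumann forms with fractional powers of $-\Delta_{\partial\Omega}$. What we add is the exponential stretching and the resulting estimate of Lemma \ref{weights}, which gives exactly \eqref{comparison1} with no error term to absorb.

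The plan is the following. Section \ref{sec:tube} recalls normal coordinates near $\partial\Omega$. Section \ref{sec:cyl} contains the change of variables and the two energy estimates which follow from it. In Section \ref{sec:proof} we deduce Theorem \ref{main}. Section \ref{sec:ex}, which is not needed for the proof, treats convex domains and balls.

\section{Normal coordinates near the boundary}\label{sec:tube}

The only geometric fact we need is the tubular neighborhood theorem. It is classical (cf.\ \cite[Theorem 4.8]{Federer}). We include a proof to confirm that it holds up to the distance $\bar h$ defined above. For $y\in\omega_{\bar h}$ we write $p(y)$ for the point of $\partial\Omega$ nearest to $y$.

\begin{lemma}\label{tube}
The map $\Psi(x,t):=x-t\nu(x)$ is a $C^1$ diffeomorphism of $\partial\Omega\times[0,\bar h[$ onto $\partial\Omega\cup\omega_{\bar h}$, whose inverse on $\omega_{\bar h}$ is $(p,d_0)$. Moreover $\bar h<\infty$ and $\kappa_i\leq1/\bar h$ for $i=1,\dots,N$.
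\end{lemma}

\begin{proof}
The map $p$ is continuous, by uniqueness and compactness, and $y=\Psi(p(y),d_0(y))$. Thus $(p,d_0)$ is a continuous injection of $\omega_{\bar h}$ into the connected $(N+1)$-manifold $\partial\Omega\times]0,\bar h[$. Its image is open by invariance of domain. It is also relatively closed, being given by the conditions $\Psi(x,t)\in\overline\Omega$ and $d_0(\Psi(x,t))=t$. Hence $(p,d_0)$ is a bijection with inverse $\Psi$, and $\bar h<\infty$ because $\Omega$ is bounded.

For $0<t<\bar h$, the function $z\mapsto\frac12|z-\Psi(x,t)|^2$ on $\partial\Omega$ is therefore minimal at $z=x$, where its Hessian has the eigenvalues $1-t\kappa_i(x)$. This gives $\kappa_i\leq1/\bar h$. Finally, if $e_1,\dots,e_N$ are orthonormal principal directions at $x$, then
\begin{equation}\label{dPsi}
d\Psi(\partial_t)=-\nu,\qquad d\Psi(e_i)=(1-t\kappa_i)e_i,
\end{equation}
so $d\Psi$ is invertible for $0\leq t<\bar h$.
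\end{proof}

\section{Dirichlet integrals on the half-cylinder}\label{sec:cyl}

In this section we fix $h\in]0,\bar h[$ and put
$$
c:=\frac1{2h}+\frac{N\bar H_\infty}{2}.
$$
We stretch the normal coordinate by setting
\begin{equation}\label{Phi}
\Phi(x,s):=x-t(s)\nu(x),\qquad t(s):=h\big(1-e^{-s/h}\big).
\end{equation}
By Lemma \ref{tube}, $\Phi$ is a $C^1$ diffeomorphism of $\partial\Omega\times[0,\infty[$ onto $\partial\Omega\cup\omega_h$, and $\Phi(x,0)=x$. For a function $w$ on the half-cylinder we write $|\nabla w|^2:=(\partial_sw)^2+|\nabla_{\partial\Omega}w|^2$. The surface measure of $\partial\Omega$ is denoted by $d\sigma$.

\begin{lemma}\label{weights}
For $u\in H^1(\Omega)$, the function $w:=u\circ\Phi$ satisfies
\begin{equation}\label{sandwich}
\int_0^\infty\!\!\int_{\partial\Omega}e^{-2cs}|\nabla w|^2\,d\sigma ds
\leq\int_{\omega_h}|\nabla u|^2dy
\leq\int_0^\infty\!\!\int_{\partial\Omega}e^{2cs}|\nabla w|^2\,d\sigma ds.
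\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa_0:=1/h$ and $a_i:=1-t(s)\kappa_i$ for $i=0,\dots,N$. Then $a_0=e^{-s/h}=t'(s)$, and $a_i\geq a_0>0$ because $\kappa_i\leq\kappa_0$. Hence
$$
|\partial_s\log a_i|=|\kappa_i|\,\frac{a_0}{a_i}\leq|\kappa_i|.
$$
Since $a_i=1$ at $s=0$, it follows that
\begin{equation}\label{logs}
\sum_{i=0}^N|\log a_i|\leq s\sum_{i=0}^N|\kappa_i|\leq2cs.
\end{equation}
By \eqref{dPsi}, $d\Phi$ maps the orthonormal basis $e_0:=\partial_s,e_1,\dots,e_N$ to orthogonal vectors of lengths $a_0,a_1,\dots,a_N$. So at almost every point
\begin{equation}\label{q}
\big(|\nabla u|^2\circ\Phi\big)\,|\det d\Phi|=\sum_{i=0}^Nq_i\,(\partial_{e_i}w)^2,
\qquad q_i:=\frac1{a_i}\prod_{k\neq i}a_k.
\end{equation}
Each of $a_0,\dots,a_N$ occurs in $q_i$ with exponent $1$ or $-1$, so \eqref{logs} gives $e^{-2cs}\leq q_i\leq e^{2cs}$. The left-hand side of \eqref{q} thus lies between $e^{-2cs}|\nabla w|^2$ and $e^{2cs}|\nabla w|^2$, and integration yields \eqref{sandwich}.
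\end{proof}

The variables separate in the outer terms of \eqref{sandwich}. Let $\{\varphi_k\}_{k=0}^\infty\subset H^1(\partial\Omega)$ be an orthonormal basis of $L^2(\partial\Omega)$ consisting of weak eigenfunctions of \eqref{LB}, with eigenvalues $\lambda_k$. If $f\in H^1(\partial\Omega)$ has the coefficients $f_k$ in this basis, then by the spectral theorem
\begin{equation}\label{parseval}
\int_{\partial\Omega}|\nabla_{\partial\Omega}f|^2d\sigma=\sum_{k=0}^\infty\lambda_kf_k^2.
\end{equation}

\begin{theorem}\label{energy}
Let $\mu_k^\pm:=\sqrt{c^2+\lambda_k}\pm c$.
\begin{enumerate}[i)]
\item Every $u\in H^1(\Omega)$ satisfies
\begin{equation}\label{lower}
\int_\Omega|\nabla u|^2dy\geq\sum_{k=0}^\infty\mu_k^-\left(\int_{\partial\Omega}u\varphi_k\,d\sigma\right)^2.
\end{equation}
\item Let $j\geq0$. Every $f\in\operatorname{span}\{\varphi_0,\dots,\varphi_j\}$ is the trace of a function $u_f\in H^1(\Omega)$, depending linearly on $f$, such that
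\begin{equation}\label{upper}
\int_\Omega|\nabla u_f|^2dy\leq\mu_j^+\int_{\partial\Omega}f^2d\sigma.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
$i)$ By density, continuity of the trace and Fatou's lemma, we may assume that $u\in C^1(\overline\Omega)$. The coefficients $w_k(s):=\int_{\partial\Omega}w(\cdot,s)\varphi_k\,d\sigma$ of $w=u\circ\Phi$ are then bounded $C^1$ functions on $[0,\infty[$. From \eqref{sandwich}, \eqref{parseval} and Parseval's identity for $\partial_sw$ we get
$$
\int_\Omega|\nabla u|^2dy\geq\sum_{k=0}^\infty\int_0^\infty e^{-2cs}\big((w_k')^2+\lambda_kw_k^2\big)ds.
$$
With $\mu:=\mu_k^-$ we have $\lambda_k=\mu^2+2c\mu$, and therefore
\begin{equation}\label{square}
e^{-2cs}\big((w_k')^2+\lambda_kw_k^2\big)=e^{-2cs}(w_k'+\mu w_k)^2-\mu\big(e^{-2cs}w_k^2\big)'.
\end{equation}
Since $e^{-2cs}w_k^2\to0$ as $s\to\infty$, the $k$-th integral is at least $\mu_k^-w_k(0)^2$. This is \eqref{lower}.

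$ii)$ Now let $\mu:=\mu_j^+$, so that $\lambda_j=\mu^2-2c\mu$ and $h\mu\geq2hc\geq1$. Define
$$
u_f:=\left(1-\frac{d_0}{h}\right)_+^{h\mu}\,(f\circ p)\quad\text{in }\omega_{\bar h},\qquad
u_f:=0\quad\text{in }\Omega\setminus\omega_{\bar h}.
$$
The first factor is Lipschitz and vanishes outside $\omega_h$. By Lemma \ref{tube}, the second belongs to $H^1(\omega_{h'})$ for $h<h'<\bar h$. Hence $u_f\in H^1(\Omega)$, with trace $f$. Since $u_f\circ\Phi=e^{-\mu s}f$, we obtain from \eqref{sandwich} and \eqref{parseval}
\begin{align*}
\int_\Omega|\nabla u_f|^2dy
&\leq\int_0^\infty e^{-2(\mu-c)s}ds\int_{\partial\Omega}\big(\mu^2f^2+|\nabla_{\partial\Omega}f|^2\big)d\sigma\\
&\leq\frac{\mu^2+\lambda_j}{2(\mu-c)}\int_{\partial\Omega}f^2d\sigma
=\mu\int_{\partial\Omega}f^2d\sigma.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

It remains to insert Theorem \ref{energy} into the min-max principle for \eqref{Steklov},
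\begin{equation}\label{minmax}
\sigma_j=\inf_{\substack{V\subset H^1(\Omega)\\ \dim V=j+1}}\ \sup_{0\neq u\in V}
\frac{\int_\Omega|\nabla u|^2dy}{\int_{\partial\Omega}u^2d\sigma},
\end{equation}
where $V$ runs over linear subspaces and the quotient is $+\infty$ if $u$ has zero trace.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $h\in]0,\bar h[$. Every $V$ in \eqref{minmax} contains a function $u\neq0$ whose trace is orthogonal to $\varphi_k$ for all $k<j$. By \eqref{lower} its quotient is at least $\mu_j^-$, since $\mu_k^-$ is non-decreasing in $k$. On the other hand, the functions $u_f$ form a space of dimension $j+1$ on which the quotient is at most $\mu_j^+$, by \eqref{upper}. Thus $\mu_j^-\leq\sigma_j\leq\mu_j^+$. Letting $h\to\bar h$ we find
$$
\sqrt{c_\Omega^2+\lambda_j}-c_\Omega\leq\sigma_j\leq\sqrt{c_\Omega^2+\lambda_j}+c_\Omega,
$$
which is equivalent to \eqref{comparison1}. It implies $-c_\Omega\leq\sigma_j-\sqrt{\lambda_j}\leq2c_\Omega$, and hence \eqref{comparison2}.
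\end{proof}

\begin{rem}
The curves $s\mapsto\Phi(x,s)$ are the integral curves of $-F/h$, where $F=\frac12\nabla(h-d_0)^2$ is the vector field which Provenzano and Stubbe insert into the Pohozaev identity. This explains why the two proofs lead to the same constant.
\end{rem}

\section{Examples: the convex case and the ball}\label{sec:ex}

\subsection{The convex case}

Part $i)$ of Theorem \ref{energy} uses only that $c>0$ and $q_i\geq e^{-2cs}$. Part $ii)$ uses only that $2hc\geq1$ and $q_i\leq e^{2cs}$. If $\Omega$ is convex, then $e^{-s/h}\leq a_i\leq1$ for all $i$, so \eqref{q} gives
$$
e^{-Ns/h}\leq q_i\leq e^{s/h}.
$$
We may therefore take $c=N/(2h)$ in $i)$ and $c=1/(2h)$ in $ii)$. Let $K_\infty$ be the largest principal curvature of $\partial\Omega$. Blaschke's rolling theorem (see \cite{BS}) states that $\Omega$ contains every open ball of radius $1/K_\infty$ tangent to $\partial\Omega$ from the inner side. Together with Lemma \ref{tube} it gives $\bar h=1/K_\infty$. The argument of Section \ref{sec:proof} now yields the refined estimates of \cite[Sec.~5]{PS}:
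$$
\lambda_j\leq\sigma_j^2+NK_\infty\sigma_j,\qquad
\sigma_j\leq\frac{K_\infty}{2}+\sqrt{\frac{K_\infty^2}{4}+\lambda_j}\,.
$$

\subsection{The ball}

For the ball of radius $R$ about the origin, the choice $h=R$ in \eqref{Phi} gives the logarithmic polar coordinates $\Phi(x,s)=e^{-s/R}x$. All the $a_i$ equal $e^{-s/R}$, so $q_i=e^{-2cs}$ holds exactly with $c=(N-1)/(2R)$. If $\varphi_k$ is a spherical harmonic of degree $l$, then $\lambda_k=l(l+N-1)/R^2$, and this value of $c$ gives $\mu_k^-=l/R=\sigma_k$. The function $e^{-ls/R}\varphi_k$, for which the square in \eqref{square} vanishes, is the corresponding homogeneous harmonic polynomial. The equation $\lambda_k=\mu^2+2c\mu$ used to complete the square thus becomes the known relation
$$
\lambda_k=\sigma_k^2+\frac{N-1}{R}\,\sigma_k.
$$

\end{document}
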